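# Discrete and Continuous-time Matrix Completion from a Small Initialization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convex programming completes an incoherent $n\times n$ matrix of rank $r$ from about $rn$ random entries. Gradient descent on a full-size factorization, started near zero and given neither a regularizer nor the rank, also finds the low-rank solution in experiments. However, the best guarantee we know of for this algorithm requires about $r^9n$ entries, times a power of the condition number. In this paper, we prove that $O(\mu rn\log^7(n/\epsilon))$ entries suffice to reach accuracy $\epsilon$ from a small multiple of the identity, where $\mu$ is the coherence. The bound does not involve the condition number and is optimal up to the logarithmic factor. It holds for gradient descent and gradient flow, and for rectangular and positive semidefinite targets. The analysis treats both algorithms as thresholding systems that track a moving target, the trajectory they would follow if every entry were observed.

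## I. Introduction

Matrix completion is the problem of estimating a low-rank matrix from a small fraction of its entries. A *target* $X^\dagger\in\mathbb R^{n_1\times n_2}$ of rank $r$ is observed through a mask $\Omega$ whose entries equal one with probability $p$ and zero otherwise. A simple approach is to run gradient descent on

$$\frac1{2p}\big\|\Omega\circ(X^\dagger-UV^T)\big\|_F^2,\tag{1}$$

where $\circ$ is the entrywise product. When the factors have full size, every matrix that agrees with the observations minimizes (1). Gunasekar et al. [2] found that gradient descent nevertheless selects the low-rank one if it starts near zero.

How many entries does this implicit regularization need? For an $n\times n$ target of coherence $\mu$, any method needs on the order of $\mu rn\log n$ entries [3], and nuclear norm minimization comes within a logarithm of this number [4], [5]. To our knowledge, it has been open whether unregularized gradient descent does as well (cf. Section II-C). We show that it does, up to logarithmic factors.

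Our starting point is the analysis of soft-thresholding with time-varying inputs by Balavoine, Rozell and Romberg [1]. They prove two statements in a single induction over time: the output stays near a moving target, and all but a few internal states stay below threshold. The first statement bounds the input to the internal states. The second confines the error to a class on which the measurements are nearly isometric.

We close the same loop for (1). The moving target is the fully observed trajectory, and the threshold is set by the size of the initialization. Entry sampling does not have the restricted isometry property (RIP) used in [1]. We replace it with a bound that holds for a class of error matrices depending on the mask itself.

The results are stated in Section III. Both the discrete and the continuous algorithm keep at most $r$ singular values above the initial scale, and their error at time $t$ is of order $1/t$, up to a logarithm. The proofs are in the appendices.

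## II. Background and Related Work

We first describe the two algorithms and then review what is known about them.

### A. Factorized gradient descent

For an output $X$, let $G=p^{-1}\Omega\circ(X^\dagger-X)$. In the *rectangular case*, $X=UV^T$ with $U\in\mathbb R^{n_1\times n_1}$ and $V\in\mathbb R^{n_2\times n_1}$. The update with step size $\eta$ is

$$U[l+1]=U[l]+\eta\,G[l]V[l],\qquad V[l+1]=V[l]+\eta\,G[l]^TU[l],\tag{2}$$

starting from $U[0]=\alpha I$ and $V[0]=0$. In the *symmetric case*, $X^\dagger\succeq0$, the mask is symmetric, $X=UU^T$, and

$$U[l+1]=U[l]+\eta\,G[l]U[l],\qquad U[0]=\alpha I.\tag{3}$$

The outputs do not change if $I$ is replaced by any matrix with orthonormal rows. Random orthogonal initializations and wider factors are therefore covered.

### B. Gradient flow

The continuous-time versions, with the same initial points, are

$$\dot U=GV,\quad \dot V=G^TU\qquad\text{and}\qquad \dot U=GU.\tag{4}$$

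Set $\gamma=\alpha^2/4$ in the rectangular case and $\gamma=\alpha^2$ in the symmetric case, and let $\lambda=\log(1/\gamma)$. When $p=1$, the symmetric flow decouples [6], [7]. Along an eigenvector of $X^\dagger$ with eigenvalue $a$, the output solves $\dot z=2z(a-z)$ with $z(0)=\gamma$, so it equals

$$z(a,t)=\frac{e^{2at}}{\gamma^{-1}+2\int_0^te^{2as}\,ds}.\tag{5}$$

Each direction thus behaves like a node of a thresholding network. Its internal state $\log(z/\gamma)$ grows at rate about $2a$, and its output is negligible until that state approaches $\lambda$.

### C. Related work

One line of work starts unregularized gradient descent from a spectral estimate, with factors of width exactly $r$. Let $\kappa$ be the condition number of the target. Leave-one-out arguments give recovery from order $\mu^3r^3n\log^3n$ entries for bounded $\kappa$ [8], and from order $\mu^2r^2\kappa^{14}n\log n$ entries in general [9].

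A second line studies small initialization under the RIP [10]–[12], with a number of measurements quadratic in $r$. Linear dependence on $r$ was obtained in [13] for Gaussian measurements and spectral initialization. These results do not apply to entry sampling. Nor can one appeal to the convex theory, since gradient flow need not minimize the nuclear norm [14]. A recent survey is [15].

The closest results concern completion from a small initialization. Kim and Chung [16] treat rank one. Ma and Fattahi [17] treat the overparameterized symmetric case, including (3). They require order $r^9n$ entries, up to logarithms and powers of $\mu$ and $\kappa$. We reduce this to $\mu rn$ up to logarithms, remove $\kappa$, and include rectangular targets. Their result allows more general initial points and larger steps than ours, and gives a faster rate in time.

Several of our tools come from earlier work. The Riccati form of the flow is classical [6], and the conserved imbalance of the factors appears in [18]. Wind [12] treats gradient descent as a perturbed flow. Lemma 3 is a standard dichotomy argument [19]. Expansions in the sampling noise, bounded by moments, are used in [3] for a dual certificate and in [20] for one projection step. Tree expansions of whole iterations are familiar from message passing [21]. Lemma 4 adapts the method of Mingo and Speicher [22] to incoherent matrices.

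## III. Tracking the Fully Observed Trajectory

This section gives the model and the two main theorems.

### A. Notations

We write $\|\cdot\|$ for the spectral norm and $\sigma_i(\cdot)$ for the $i$th singular value. A singular value of the output is *active* if it exceeds $9\gamma$. In the rectangular case, $n=n_1+n_2$ and $d=\min(n_1,n_2)$. In the symmetric case, $n=d=n_1=n_2$.

The letter $C$ denotes absolute constants that may change from line to line. The notation $\tilde O(\cdot)$ hides absolute constants and fixed powers of $\lambda$.

### B. Signal model

The target $X^\dagger=\sum_{i=1}^r\sigma_iu_iv_i^T$ is deterministic and scaled so that $\|X^\dagger\|\le1$. Nothing else is assumed about its singular values. The projectors onto its column and row spaces have diagonal entries at most $\mu r/n_1$ and $\mu r/n_2$, respectively.

The entries of $\Omega$ are independent Bernoulli($p$) variables, subject to $\Omega=\Omega^T$ in the symmetric case. The same mask is used at all times.

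The moving target, the time horizon and the sampling parameter are

$$X^\circ(t)=\sum_{i=1}^rz(\sigma_i,t)\,u_iv_i^T,\qquad T=\gamma^{-1/10},\qquad \theta=\sqrt{\frac{\mu r\lambda^7}{pd}}.$$

### C. Tracking abilities of gradient descent

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. Assume that*

$$\gamma\le n^{-10}\qquad\text{and}\qquad\theta\le c,\tag{6}$$

*and run (2) or (3) with $0<\eta\le\gamma^6$. With probability at least $1-\gamma$, for every $l$ such that $t=l\eta\le T$,*

1. *the output has at most $r$ active singular values, that is, $\sigma_{r+1}(X[l])\le9\gamma$; and*
2. *its distances to the moving target and to $X^\dagger$ satisfy*

$$\|X[l]-X^\circ(t)\|\le\frac{C\theta\lambda}{1+t},\qquad \|X[l]-X^\dagger\|\le\frac{3\lambda}{1+t}.$$

The proof is in Appendix C. To read off the sample complexity, fix $\epsilon\in(0,1/2)$ and take $\gamma=(\epsilon/n)^{20}$ and $\eta=\gamma^6$. Condition (6) holds once the expected number of observed entries satisfies

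$$p\,n_1n_2\ \ge\ C\mu r\max(n_1,n_2)\log^7(n/\epsilon).$$

Here $T=(n/\epsilon)^2$, so every iterate with $T/2\le l\eta\le T$ has Frobenius error at most $\epsilon$. The number of iterations is polynomial in $n/\epsilon$, and no parameter of the algorithm depends on $r$, $\mu$ or $\kappa$.

### D. Tracking abilities of gradient flow

**Theorem 2.** *Assume (6). With probability at least $1-\gamma$, the flow (4) exists on $[0,T]$, and for every $t\le T$,*

1. *$\sigma_{r+1}(X(t))\le9\gamma$; and*
2. *the output satisfies*

$$\|X(t)-X^\circ(t)\|\le\frac{C\theta\lambda}{1+t},\qquad \|X(t)-X^\dagger\|\le\frac{3\lambda}{1+t}.$$

The proof is in Appendix D. The error has two parts. The first is present even with full observations, since singular values below about $\lambda/(2t)$ have not yet crossed the threshold at time $t$. The second is the cost of sampling, and its bound is smaller by a factor of order $\theta$. Thus the flow learns well-separated singular values in decreasing order, as it does when $p=1$.

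The main difficulty is that the error depends on $\Omega$. We expand the trajectory in powers of the centered mask. Apart from a piece that stays below threshold, every term of the error contains a deterministic incoherent factor. Lemma 5 shows that applying the centered mask to such a term gains a factor of about $\sqrt{\mu r\lambda/(pd)}$, even though the term already contains the same mask. This gain takes the place of the RIP constant in the induction of [1].

## IV. Conclusions

Unregularized gradient descent and gradient flow on a full-size factorization complete an incoherent matrix from a number of entries that is optimal up to logarithms. The results are for noiseless entries and scaled orthogonal initializations. They cover a time window polynomial in $1/\alpha$ and make no claim about the limit $t\to\infty$, or about $\alpha\to0$ at fixed $p$. We have not optimized the power of the logarithm or the step size, which is far smaller than those used in practice. Gaussian initializations and narrow factors are not covered.

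## Appendix A. Differential Equations

We assume (6) throughout and choose $c$ last. Since $\theta\ge n^{-1/2}\ge\gamma^{1/20}$, a small $c$ forces $\gamma$ to be small. Put $\rho=2\mu r/d$. Then $2/n\le\rho\le p\le1$ and $\log(1+T)\le\lambda$.

**A common form.** Let $\mathbf 1$ be the all-ones matrix. In the symmetric case, set

$$A=X^\dagger,\quad B=G,\quad W=U,\quad Z=WW^T,\quad \xi=\Omega/p-\mathbf 1,\quad\beta=0.$$

In the rectangular case, write $\widehat M=\begin{pmatrix}0&M\\M^T&0\end{pmatrix}$ and $J=\operatorname{diag}(I_{n_1},-I_{n_2})$, and set

$$A=\widehat{X^\dagger},\quad B=\widehat G,\quad W=\tfrac1{\sqrt2}\begin{pmatrix}U\\V\end{pmatrix},\quad Z=WW^T-\gamma J,\quad \xi=2\,\widehat{(\Omega/p-\mathbf 1)},\quad\beta=2\gamma^2.$$

In both cases $Z(0)=\gamma I$, the flow is $\dot W=BW$, and gradient descent is its Euler discretization. The matrix $A$ has $r$ positive eigenvalues, and the projector onto its range has diagonal at most $\rho$. Also $\|\xi\|\le2n/p\le n^2$. Schur's inequality $\|\xi\circ M\|\le\|\xi\|\|M\|$ therefore gives $\|\xi\circ M\|\le n^2\|M\|$.

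Let $A_+$ be the positive part of $A$, and define

$$\Delta=\xi\circ(A_+-Z),\qquad \mathcal F(Z)=(A+\Delta)Z+Z(A+\Delta)-2Z^2+\beta I.\tag{7}$$

In the symmetric case, $B=A-Z+\Delta$. In the rectangular case, the upper right block of $A_+-Z$ is $(X^\dagger-X)/2$ and $\widehat X=Z-JZJ$, so $B=A-Z+JZJ+\Delta$. In that case we also have $BJ+JB=0$ and

$$ZJZ=\gamma^2J+S,\qquad S=W(W^TJW-2\gamma I)W^T.$$

Consequently,

$$BWW^T+WW^TB=\mathcal F(Z)+JS+SJ,\tag{8}$$

where the last two terms are absent in the symmetric case. We write $Z^\circ(t)=z(A,t)$.

**Lemma 1.** *For $|a|\le1$ and $t\le T$, we have $0<z(a,t)\le1$ and $|a_+-z(a,t)|\le2\lambda/(1+t)$. If $a\le0$, then $z(a,t)\le\gamma$.*

*Proof.* The solution lies between $\gamma$ and $a_+$, so $|a_+-z|\le\max(\gamma,a_+)$. If $at\ge\lambda$, then $a\ge\gamma$, and (5) gives $0\le a-z\le\gamma^{-1}e^{-2at}\le\gamma$. In all cases $|a_+-z|\le\max\{\gamma,\min(1,\lambda/t)\}$. ∎

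The next lemma solves the boundary value problem associated with the Riccati equation (7). Its weights make the solution operator bounded uniformly in $a$, which is why $\kappa$ never appears. For fixed $0<t\le T$, define $\tau$, $b$ and $D$ by

$$\tau(s)=1+t-s,\qquad e^{2bt}=\frac1{\gamma\tau(0)},\qquad D(s)=\operatorname{diag}\big(\tau(s)e^{b(t-s)},\,e^{-b(t-s)}\big).$$

Note that $1\le bt\le\lambda/2$.

**Lemma 2.** *Let $|a|\le1$. Suppose that $\dot x=ax+f$ and $\dot q=2x-aq-g$ on $[0,t]$, with $x(0)=\gamma q(0)$. Then $v=D\,(x,q)^T$ satisfies*

$$v(s)=\psi_a(s)\,q(t)+\int_0^t\Gamma_a(s,u)\,D(u)\begin{pmatrix}f(u)\\g(u)\end{pmatrix}du,$$

*where $\psi_a$ and $\Gamma_a$ do not depend on $f$ or $g$, and their entries are at most $C\lambda$ in absolute value. The entries in the first row of $\Gamma_a(t,u)$ are at most $C\lambda/\tau(u)$ in absolute value, and the first entry of $\psi_a(t)$ is $z(a,t)$.*

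*Proof.* Put $\nu=a-b$ and $h(s)=\tau(0)+2\int_0^se^{2aw-2bt}dw$. Variation of constants gives

$$x(s)=e^{as}x(0)+\int_0^se^{a(s-u)}f\,du,\qquad q(s)=e^{a(t-s)}q(t)-\int_s^te^{a(u-s)}(2x-g)\,du.$$

The condition $x(0)=\gamma q(0)$ becomes

$$h(t)x(0)=e^{-2bt}\Big(e^{at}q(t)+\int_0^te^{au}g\,du\Big)-\int_0^te^{-au}\big(h(t)-h(u)\big)f\,du.$$

Substituting back yields the stated formula with

$$\psi_a(s)=\begin{pmatrix}\tau(s)k_1(s,t)\\k_2(t,s)\end{pmatrix},\qquad \Gamma_a(s,u)=\begin{pmatrix}\tau(s)k_2(s,u)/\tau(u)&\tau(s)k_1(s,u)\\-k_3(s,u)/\tau(u)&k_2(u,s)\end{pmatrix},$$

where

$$k_1(s,u)=\frac{e^{\nu(s+u)}}{h(t)},\qquad k_2(s,u)=e^{\nu(s-u)}\Big(\frac{h(u)}{h(t)}-1_{u>s}\Big),$$

$$k_3(s,u)=k_3(u,s)=e^{-\nu(s+u)}h(s)\Big(1-\frac{h(u)}{h(t)}\Big)\quad\text{for }s\le u.$$

Since $\tau(t)=1$ and $k_1(t,t)=z(a,t)$, it remains to show that

$$k_1\le\frac{C\lambda}{\max\{\tau(s),\tau(u)\}},\qquad|k_2(s,u)|\le C\lambda\min\Big\{1,\frac{\tau(u)}{\tau(s)}\Big\},\qquad k_3\le C\lambda\min\{\tau(s),\tau(u)\}.$$

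**First case: $\nu\le0$.** Here $h(t)\ge\tau(0)$ and $h(t)-h(u)\le2e^{2\nu u}\tau(u)$. Hence $k_1\le1/\tau(0)$, and $|k_2|\le1$ for $u\le s$. For $u>s$, we get $|k_2|\le2\tau(u)/\tau(0)$ and $k_3\le2\tau(u)$.

**Second case: $\nu>0$.** Now $at\ge1$, so

$$h(t)\ge\frac{e^{2\nu t}}{2a},\qquad h(s)\le\tau(0)+\frac{e^{2\nu s}}a,\qquad1-\frac{h(u)}{h(t)}\le\min\{1,4a\tau(u)\}.$$

For $0\le w\le t$, we also have $awe^{-\nu w}\le bt+\nu we^{-\nu w}\le\lambda$. Thus

$$\tau(s)k_1\le2a\tau(s)e^{-\nu(t-s)}\le2+2\lambda,$$

and $k_1$ is symmetric. For $u\le s$,

$$|k_2|\le\tau(0)k_1(0,t)+k_1(s,u)/a\le C\lambda.$$

For $u>s$, writing $\tau(s)=\tau(u)+(u-s)$ gives $\tau(s)|k_2|\le(1+4\lambda)\tau(u)$. In the same range,

$$k_3\le\tau(0)|k_2(0,u)|+4\tau(u)\le C\lambda\tau(u).$$

In both cases the bound on $k_3$ extends to $u=s$ by continuity. ∎

The last lemma of this appendix says that a small accumulated input activates no extra direction.

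**Lemma 3.** *Let real symmetric paths $Z,\Delta,R$ satisfy*

$$\dot Z=(A+\Delta)Z+Z(A+\Delta)-2Z^2+R,\qquad Z(0)=\gamma I,\tag{9}$$

*with $\int_0^t\|\Delta\|\le1/2$ and $\int_0^t\|R\|\le\gamma$. Then at most $r$ eigenvalues of $Z(t)$ exceed $8\gamma$.*

*Proof.* Let $\Pi_+$ project onto the positive eigenspace of $A$, and let $\Pi_-=I-\Pi_+$. For $y$ in the range of $\Pi_-$, consider

$$q(s)=e^{A(t-s)}y+\int_s^te^{A(u-s)}\Pi_-\Delta q\,du-\int_0^se^{A(u-s)}\Pi_+\Delta q\,du.$$

Each exponential is a contraction on the subspace where it acts. There is therefore a unique solution, linear in $y$, with $\sup\|q\|\le2\|y\|$.

This solution satisfies $\dot q=-(A+\Delta)q$ and $\Pi_-q(t)=y$. Hence $\frac{d}{ds}q^TZq=q^T(R-2Z^2)q\le q^TRq$, and

$$q(t)^TZ(t)q(t)\le8\gamma\|y\|^2\le8\gamma\|q(t)\|^2.$$

The vectors $q(t)$ form a subspace of dimension $n-r$. ∎

## Appendix B. Lemmas

### Words in the mask

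An *atom* is a deterministic real $n\times n$ matrix $PQ^T$, where $\|P\|,\|Q\|\le1$ and all rows of $P$ and $Q$ have Euclidean norm at most $\sqrt\rho$. We make the following recursive definitions.

- A *letter* is an atom, or a matrix $\xi\circ M$ where $M$ is an anchored word.
- A *word* is a finite product of letters. The empty product is $I$.
- A word is *anchored* if at least one letter of that product is an atom.

The *degree* of a word is the total number of occurrences of $\xi$ in it. The transpose of a word is a word.

We use two standard facts. First, $\|M\circ M'\|\le(\max_iM_{ii})\|M'\|$ for $M\succeq0$ (Schur). Second, given an edge of a 2-connected graph, the vertices can be ordered so that the ends of this edge come first and last, and every other vertex has both an earlier and a later neighbor. This is an *st-numbering* [23].

**Lemma 4.** *Consider a connected multigraph, loops allowed, with $n_v$ vertices, $n_e$ edges and all degrees even. Give each edge $e=(x,y)$ an atom $M^e$ and each vertex $x$ a weight $w_x:\{1,\dots,n\}\to[-1,1]$. Then, summing over all labelings of the vertices by $\{1,\dots,n\}$,*

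$$\Big|\sum_{(i_x)}\prod_xw_x(i_x)\prod_{e=(x,y)}M^e_{i_xi_y}\Big|\le n\rho^{\,n_e-n_v+1}.$$

*Proof.* A graph with even degrees has no bridge. We prove the bound $\rho^{n_e-n_v+1}$ for every connected bridgeless graph in which the label of one vertex, the root, is fixed.

A loop acts as a vertex weight of size at most $\rho$, so loops can be removed. A single vertex is trivial. If there are several blocks, choose an end block in which the root is not a non-cut vertex, and sum over its non-cut vertices. The bound for one block turns this sum into a weight on the cut vertex. Since $n_e-n_v+1$ is additive over blocks, it suffices to treat one block.

Take an edge $e_0$ at the root, and an st-numbering from the root to the other end of $e_0$. For a block with two vertices this ordering is trivial. Orient all edges from earlier to later, except $e_0$, which we lead from the last vertex to a second copy of the root. Each non-root vertex $x$ now has $j\ge1$ incoming and $j'\ge1$ outgoing edges.

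Split each atom $PQ^T$ and assign one factor to each endpoint. At $x$, let $F$ be the matrix whose $i$th row is the tensor product of the $i$th rows of the incoming factors. Define $F'$ in the same way from the outgoing factors.

The matrix $FF^T$ is an entrywise product of $j$ positive semidefinite matrices of norm at most $1$ and diagonal at most $\rho$. Hence $\|F\|^2\le\rho^{j-1}$, and likewise $\|F'\|^2\le\rho^{j'-1}$.

Summing over the label of $x$ applies the operator $F'^T\operatorname{diag}(w_x)F$, tensored with the identity on the edges that pass over $x$. This operator has norm at most $\rho^{\deg(x)/2-1}$. The two copies of the root give vectors whose norms have product at most $\rho^{\deg(\mathrm{root})/2}$. The product of all these bounds is $\rho^{n_e-(n_v-1)}$. ∎

**Lemma 5.** *Let $M$ be a word of degree $k\ge1$, let $m\ge1$ be an integer, and put $L=2mk$. If $L\rho/p\le1/4$, then*

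$$\mathbb E\|M\|^{2m}\le n\big(120\sqrt{L\rho/p}\big)^L.$$

*Proof.* Each nonempty word is represented by a path whose edges carry atoms, together with *chords* that carry $\xi$. An entry of the word is obtained by fixing the labels of the two ends and summing over the other labels. Multiplication concatenates paths, and $\xi\circ$ adds a chord between the two ends.

We claim that the chords form a forest, and that in an anchored word the two ends lie in different components of this forest. Concatenation preserves forests. If one letter of a product is an atom, no chord passes over its edge, so the ends are separated. Finally, $\xi\circ$ is applied only to anchored words, so the new chord creates no cycle. The claim follows by induction.

The word $(MM^T)^m$ thus has a path with some number $n_e$ of edges, and $L$ chords that form a forest with $n_e+1-L$ components, counting isolated vertices. Taking the trace identifies the two ends.

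We expand $\mathbb E\operatorname{tr}(MM^T)^m$ by the moment–cumulant formula, as a sum over partitions $\pi$ of the chords. A part of size one contributes zero. For a part of size $j\ge2$, the joint cumulant vanishes unless all its chords carry the same unordered pair of labels. In the rectangular case, that pair must also lie in the off-diagonal blocks. The cumulant then equals the $j$th cumulant $\kappa_j$ of one random entry of $\xi$.

Since $|\log(1+p(e^w-1))|\le p$ for complex $|w|\le1/4$, Cauchy's estimate gives

$$|\kappa_j|\le j!\,8^jp^{1-j}.$$

The indicator that $j$ chords carry the same unordered pair is the sum of $2^{j-1}$ indicators, one for each relative orientation, minus $2^{j-1}-1$ times the indicator that all their endpoints have the same label. It is therefore a combination of vertex identifications, with coefficients of total absolute value at most $2^j$. Each identification merges the $j$ chords into one. In the rectangular case there is an additional factor $(1-J_{ii}J_{i'i'})/2$ for the pair $\{i,i'\}$, which is an average of two products of vertex weights.

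Fix $\pi$ and one identification for each part. Let $n_v$ be the number of vertices that remain. The chord graph now has at most $|\pi|$ distinct edges, and identifications cannot increase its number of components. Therefore

$$n_v-|\pi|\le n_e+1-L.$$

The atom edges form a quotient of a cycle, which is connected and has even degrees. Lemma 4 bounds the sum over labels by $n\rho^{L-|\pi|}$.

Put $y=\rho/p$. The exponential formula for partitions gives, for any $w>0$,

$$\mathbb E\operatorname{tr}(MM^T)^m\le n\sum_\pi\prod_{\text{parts}}j!\,16^jy^{j-1}\le n\,L!\,w^{-L}\exp\Big(\sum_{j\ge2}(16w)^jy^{j-1}\Big),$$

where $j\ge2$ is the size of a part. Take $16w=\sqrt{L/y}$. The exponent is then at most $2L$, and the result follows from $L!\le L^L$ and $16e^2<120$. ∎

### Two norms

Set

$$K=\lceil8\lambda\rceil,\qquad\varepsilon=1000\sqrt{K\rho/p}\le C\theta\lambda^{-3}.$$

Regard the independent entries of $\xi$ as indeterminates. Let $\mathcal B$ be the complex span of the words of degree at most $K$, viewed as matrix polynomials. All operations in $\mathcal B$ discard terms of degree above $K$.

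For $Y\in\mathcal B$ with homogeneous parts $Y_k$, let $\operatorname{cost}(Y_k)$ be the infimum of $\sum_i|c_i|$ over representations $Y_k=\sum_ic_iM_i$ by words of degree $k$. Define

$$|Y|_\circ=\sum_{k=0}^K\varepsilon^k\operatorname{cost}(Y_k).$$

Define $|Y|_\bullet$ in the same way, using only anchored words.

The orthonormal cosine basis $\phi_1,\dots,\phi_n$ has entries at most $\sqrt{2/n}$ in absolute value. Hence the matrices $N_{ij}=\phi_i\phi_j^T$ are atoms, and $I$ is a sum of $n$ atoms. Also, a word of degree $k$ has norm at most $\|\xi\|^k$. It follows that $|\cdot|_\circ$ and $|\cdot|_\bullet$ are norms on the finite-dimensional algebra $\mathcal B$, and that

$$|Y|_\circ\le|Y|_\bullet\le n|Y|_\circ,\qquad|\xi\circ Y|_\circ\le\varepsilon|Y|_\bullet,\tag{10}$$

$$|YY'|_\circ\le|Y|_\circ|Y'|_\circ,\qquad \max\{|YY'|_\bullet,|Y'Y|_\bullet\}\le|Y|_\circ|Y'|_\bullet.\tag{11}$$

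For a real function $g$ on $[-1,1]$, the matrix $g(A)-g(0)I$ is supported on the range of $A$. Thus

$$|g(A)-g(0)I|_\bullet\le2\sup|g|,\qquad|g(A)|_\circ\le3\sup|g|.\tag{12}$$

For a matrix polynomial $Y$ of any degree, let $[Y]=\sum_k2^k\|Y_k\|$, evaluated at the random $\xi$.

**Lemma 6.** *Let $Y(\omega)$ be a fixed continuous family in $\mathcal B$ on a compact set carrying a finite positive measure. With probability at least $1-\gamma^2$,*

$$\int[Y(\omega)]\,d\omega\le\int|Y(\omega)|_\circ\,d\omega.$$

*Proof.* The inequality is deterministic in degree zero. For $1\le k\le K$, take $m=\lceil K/k\rceil$, so that $2K\le L\le4K$ and $240\sqrt{L\rho/p}\le\varepsilon/2$. Lemma 5 and Minkowski's inequality give

$$\mathbb E\Big(\int2^k\|Y_k\|\,d\omega\Big)^{2m}\le n2^{-L}\Big(\int\varepsilon^k\operatorname{cost}(Y_k)\,d\omega\Big)^{2m}.$$

By Markov's inequality, the total failure probability is at most $Kn4^{-K}\le\gamma^2$. ∎

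### Tracking in the algebra

We first bound the tracking error caused by a given input $\Delta$.

**Lemma 7.** *There is an absolute constant $c_0>0$ with the following property. Let continuous paths $Z,\Delta,R$ in $\mathcal B$ satisfy (9) on $[0,t]$, where $0<t\le T$. Assume that $|\Delta(s)|_\circ\le\delta/(1+s)$ with $\delta\le c_0\lambda^{-2}$, and that $\int_0^t|R|_\circ\le\gamma^{3/2}$. Then*

$$|Z(t)-Z^\circ(t)|_\bullet\le\frac{C\lambda^3\delta+\gamma^{1/4}}{1+t}.$$

*Proof.* Solve $\dot q=(2Z-A-\Delta)q$ in $\mathcal B$ with $q(t)=I$, and put $x=Zq$. Then

$$\dot x=Ax+\Delta x+Rq,\qquad\dot q=2x-Aq-\Delta q,\qquad x(0)=\gamma q(0).$$

Apply Lemma 2 in an eigenbasis of $A$, coefficient by coefficient. The pair $v=D(x,q)^T$ satisfies

$$v(s)=\psi_A(s)+\int_0^t\Gamma_A(s,u)H(u)v(u)\,du,\qquad H=\begin{pmatrix}\Delta&\tau(u)e^{2b(t-u)}R\\0&\Delta\end{pmatrix}.\tag{13}$$

The first component of $v(t)$ is $Z(t)$. We measure a pair by the larger norm of its components.

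Since $\tau(u)e^{2b(t-u)}\le1/\gamma$, multiplication by $H$ increases either norm by at most the factor $\ell=|\Delta|_\circ+|R|_\circ/\gamma$. By hypothesis,

$$\int_0^t\ell\le\lambda\delta+\gamma^{1/2},\qquad\int_0^t\frac{\ell}{\tau}\le\frac{2\lambda\delta}{1+t}+\gamma^{1/2}.\tag{14}$$

For small $c_0$, we have $C\lambda\int\ell\le1/2$. Then (11)–(13) give $\sup_s|v|_\circ\le C\lambda$.

Next we separate the part of the state that stays below threshold. Let $Z'$ solve (9) with $A$ replaced by $0$ and with the same $\Delta$ and $R$. As long as $|Z'|_\circ\le2\gamma$, Grönwall's inequality gives

$$|Z'|_\circ\le(\gamma+\gamma^{3/2})\,e^{2\lambda\delta+4\gamma T}<2\gamma.$$

So $Z'$ exists on $[0,t]$ and obeys this bound. Its pair $v'$ satisfies (13) with $\psi_0$ and $\Gamma_0$. Subtracting,

$$v-v'=(\psi_A-\psi_0)+\int_0^t(\Gamma_A-\Gamma_0)Hv\,du+\int_0^t\Gamma_0H(v-v')\,du.$$

By (12), the entries of $\psi_A-\psi_0$ and $\Gamma_A-\Gamma_0$ satisfy the bounds of Lemma 2 in the norm $|\cdot|_\bullet$. Hence $\sup_s|v-v'|_\bullet\le C\lambda$.

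Now read the first component at $s=t$, where the kernels are bounded by $C\lambda/\tau(u)$:

$$\big|Z(t)-Z'(t)-Z^\circ(t)+z(0,t)I\big|_\bullet\le C\lambda^2\int_0^t\frac\ell\tau.$$

Finally, $|Z'(t)-z(0,t)I|_\bullet\le3n\gamma$ by (10). The claim follows from (14) and $n,T\le\gamma^{-1/10}$. ∎

We now close the loop, following the scheme of [1].

**Lemma 8.** *The equation $\dot{\mathbf Z}=\mathcal F(\mathbf Z)$, $\mathbf Z(0)=\gamma I$, has a solution in $\mathcal B$ on $[0,T]$. With $\boldsymbol\Delta=\xi\circ(A_+-\mathbf Z)$,*

$$|\mathbf Z(t)-Z^\circ(t)|_\bullet\le\frac{C\theta\lambda}{1+t},\qquad\int_0^T|\boldsymbol\Delta|_\circ\le\frac14.\tag{15}$$

*The propagator $\Phi(t,s)$ of the linearized equation $\dot Y=\mathcal F'(\mathbf Z)Y$ satisfies $|\Phi(t,s)N|_\circ\le C\lambda\gamma^{-3/2}$ for every atom $N$ and all $0\le s\le t\le T$.*

*Proof.* We treat more generally $\dot{\mathbf Z}=\mathcal F(\mathbf Z)+R_1$, where $R_1$ is continuous and $\int_0^T|R_1|_\circ\le\gamma^{3/2}/2$. This is (9) with $R=\beta I+R_1$, and $\int|R|_\circ\le\gamma^{3/2}$.

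Suppose that $|\mathbf Z(s)-Z^\circ(s)|_\bullet\le\lambda/(1+s)$ for all $s\le t$, as is true for small $t$. Lemma 1, (10) and (12) give $|A_+-Z^\circ(s)|_\bullet\le5\lambda/(1+s)$. Therefore

$$|\boldsymbol\Delta(s)|_\circ\le\frac{\delta}{1+s},\qquad\delta=6\varepsilon\lambda\le C\theta\lambda^{-2}.$$

Lemma 7 returns the bound $C\theta\lambda/(1+t)$, which is strictly below $\lambda/(1+t)$ when $c$ is small. By continuity, the solution extends to $[0,T]$ and satisfies (15). In particular $|\mathbf Z|_\circ\le C\lambda$.

Now take $R_1(u)=\zeta\chi(u)N$, where $\chi\ge0$ is continuous with integral one and $\zeta$ is complex with $|\zeta|\le\gamma^{3/2}/2$. The solution at time $t$ is holomorphic in $\zeta$ and bounded by $C\lambda$. Its derivative at $\zeta=0$ is $\int_0^t\chi(u)\Phi(t,u)N\,du$. Apply Cauchy's estimate and let $\chi$ concentrate at $s$. ∎

The final lemma passes from the truncated expansion to actual trajectories. It does not require the full power series to converge.

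**Lemma 9.** *With probability at least $1-\gamma$, the following holds for all $t_1\le T$. Let $Z$ be any continuous, piecewise $C^1$, real symmetric path on $[0,t_1]$ with $Z(0)=\gamma I$ and $\|\dot Z-\mathcal F(Z)\|\le\gamma^5$. Then for all $t\le t_1$, at most $r$ eigenvalues of $Z(t)$ exceed $8\gamma$, and*

$$\|Z(t)-Z^\circ(t)\|\le\frac{C\theta\lambda}{1+t}.$$

*Proof.* **The event.** Divide $[0,T]$ into at most $2T\gamma^{-1/2}$ intervals of length at most $\gamma^{1/2}$. Apply Lemma 6 to $\mathbf Z-Z^\circ$ at each left endpoint, and to its derivative over each interval. That derivative has $|\cdot|_\circ$ norm at most $C\lambda^2$. Apply Lemma 6 also to $\boldsymbol\Delta$. We obtain

$$[\mathbf Z(t)-Z^\circ(t)]\le\frac{C\theta\lambda}{1+t}\quad\text{for all }t\le T,\qquad\int_0^T[\boldsymbol\Delta]\le\frac14.\tag{16}$$

The linearized equation makes sense for all matrix polynomials modulo terms of degree above $K$, and it commutes with multiplication by scalar polynomials. Thus $\Phi(t,s)$ is a polynomial in $\xi$ of degree at most $K$ whose coefficients are linear maps on matrices. Modulo higher degrees, it satisfies $\partial_s\Phi=-\Phi\,\mathcal F'(\mathbf Z(s))$.

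Define $[\Phi]$ using the operator norm induced by $\|\cdot\|$. The coordinates of a matrix in the basis $N_{ij}$ are bounded by its spectral norm, so $[\Phi]\le\sum_{i,j}[\Phi N_{ij}]$.

By Lemma 8 and (10)–(11), $|\partial_u\Phi(u,s)N_{ij}|_\circ=\tilde O(n\gamma^{-3/2})$. For each $i,j$, apply Lemma 6 to this family on $0\le s\le u\le T$. Since $\Phi(s,s)$ is the identity, we get

$$\int_0^t[\Phi(t,s)]\,ds=\tilde O(n^3T^2\gamma^{-3/2})=\tilde O(\gamma^{-2})\quad\text{for all }t\le T.\tag{17}$$

We have used Lemma 6 fewer than $1/\gamma$ times. So (16) and (17) hold with probability at least $1-\gamma$. The rest of the proof is deterministic.

**Truncation.** Let $\bar Z$ and $\bar\Phi$ be the values of $\mathbf Z$ and $\Phi$ at the actual mask. The quantity $[\cdot]$ is submultiplicative for untruncated products, and $[\xi\circ Y]\le2n^2[Y]$. For any polynomial $Y$, the part of degree above $K$ has norm at most $2^{-K}[Y]\le\gamma^5[Y]$.

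The equations for $\mathbf Z$ and $\Phi$ are exact through degree $K$, and $[\mathbf Z]\le C\lambda$. Hence

$$\|\dot{\bar Z}-\mathcal F(\bar Z)\|=\tilde O(n^2\gamma^5),\qquad\|\partial_s\bar\Phi+\bar\Phi\,\mathcal F'(\bar Z)\|\le\tilde O(n^2\gamma^5)\,[\Phi].\tag{18}$$

**Comparison.** Put $Y=Z-\bar Z$, so that $Y(0)=0$. Suppose that $\|Y\|\le\gamma^{5/2}$ on $[0,t]$. The quadratic part of $\mathcal F$ is bounded by $Cn^2\|Y\|^2$, so $\|\dot Y-\mathcal F'(\bar Z)Y\|=\tilde O(n^2\gamma^5)$. Integrating the derivative of $\bar\Phi(t,s)Y(s)$ in $s$ gives

$$Y(t)=\int_0^t\Big(\big(\partial_s\bar\Phi+\bar\Phi\mathcal F'(\bar Z)\big)Y+\bar\Phi\big(\dot Y-\mathcal F'(\bar Z)Y\big)\Big)ds.$$

By (17) and (18), $\|Y(t)\|=\tilde O(n^2\gamma^3)<\gamma^{5/2}$. By continuity, $\|Y\|\le\gamma^{5/2}$ on all of $[0,t_1]$. Together with (16), this proves the distance bound.

Finally, $\Delta=\xi\circ(A_+-Z)$ differs from the value of $\boldsymbol\Delta$ by $\tilde O(n^2\gamma^{5/2})$. So $\int_0^{t_1}\|\Delta\|\le1/2$. The path $Z$ satisfies (9) with $\|R\|\le3\gamma^2$, and Lemma 3 gives the eigenvalue count. ∎

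## Appendix C. Proof of Theorem 1

Work on the event of Lemma 9. Interpolate the iterates linearly, so that $W(l\eta)=W[l]$ and $\dot W=B[l]W[l]$ on $(l\eta,(l+1)\eta)$. Define $Z(t)$, $B(t)$ and $X(t)$ from $W(t)$ as in Appendix A. Let $t_1\le T$ be the largest time such that $\|Z\|\le2\lambda$ on $[0,t_1]$.

On this interval $\|W\|=\tilde O(1)$. On a ball of that radius, the map $W\mapsto BW$ has size and Lipschitz constant $\tilde O(n^2)$. Therefore

$$\|\dot W-B(t)W(t)\|=\tilde O(\eta n^4).$$

In the rectangular case, $W^TJW=2\gamma I$ at time zero. Since $BJ+JB=0$, it follows that $\|W^TJW-2\gamma I\|=\tilde O(\eta n^4T)$. In both cases, (8) now gives

$$\|\dot Z-\mathcal F(Z)\|=\tilde O(\eta n^4T)=\tilde O(\gamma^{11/2})\le\gamma^5.$$

Lemma 9 applies on $[0,t_1]$. It gives $\|Z\|\le1+C\theta\lambda<2\lambda$, so $t_1=T$.

It remains to express the conclusions in terms of $X$.

**Symmetric case.** Here $X=Z\succeq0$, so $\sigma_{r+1}(X)\le8\gamma$. Lemma 1 gives $\|Z^\circ-X^\circ\|\le\gamma$.

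**Rectangular case.** We have

$$\widehat X=WW^T-JWW^TJ\preceq WW^T\preceq Z+\gamma I.$$

The positive eigenvalues of $\widehat X$ are the nonzero singular values of $X$, so $\sigma_{r+1}(X)\le9\gamma$. Moreover $\widehat X=Z-JZJ$. By Lemma 1, the matrix $Z^\circ-JZ^\circ J=z(A,t)-z(-A,t)$ is within $\gamma$ of $\widehat{X^\circ}$.

This proves 1), and in both cases

$$\|X(t)-X^\circ(t)\|\le2\|Z(t)-Z^\circ(t)\|+\gamma\le\frac{C\theta\lambda}{1+t}.$$

Lemma 1 also gives $\|X^\circ(t)-X^\dagger\|\le2\lambda/(1+t)$. Choosing $c$ so that $C\theta\le1$ proves 2). ∎

## Appendix D. Proof of Theorem 2

Along the flow, $\dot W=BW$. In the rectangular case,

$$\frac d{dt}W^TJW=W^T(BJ+JB)W=0,$$

so $S=0$. By (8), $\dot Z=\mathcal F(Z)$ exactly in both cases.

On the event of Lemma 9, the conclusions of that lemma therefore hold on every interval $[0,t_1]\subset[0,T]$ on which the flow exists. They bound $Z$, and hence $W$, so the flow exists on all of $[0,T]$. The passage from $Z$ to $X$ in Appendix C then gives 1) and 2). ∎

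## References

[1] A. Balavoine, C. J. Rozell and J. Romberg, "Discrete and continuous-time soft-thresholding with dynamic inputs," arXiv:1405.1361, 2014.

[2] S. Gunasekar, B. Woodworth, S. Bhojanapalli, B. Neyshabur and N. Srebro, "Implicit regularization in matrix factorization," *NeurIPS*, 2017.

[3] E. J. Candès and T. Tao, "The power of convex relaxation: Near-optimal matrix completion," *IEEE Trans. Inf. Theory*, 2010.

[4] Y. Chen, "Incoherence-optimal matrix completion," *IEEE Trans. Inf. Theory*, 2015.

[5] L. Ding and Y. Chen, "Leave-one-out approach for matrix completion: Primal and dual analysis," *IEEE Trans. Inf. Theory*, 2020.

[6] K. Fukumizu, "Effect of batch learning in multilayer neural networks," *ICONIP*, 1998.

[7] A. M. Saxe, J. L. McClelland and S. Ganguli, "Exact solutions to the nonlinear dynamics of learning in deep linear neural networks," *ICLR*, 2014.

[8] C. Ma, K. Wang, Y. Chi and Y. Chen, "Implicit regularization in nonconvex statistical estimation," *Found. Comput. Math.*, 2020.

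[9] J. Chen, D. Liu and X. Li, "Nonconvex rectangular matrix completion via gradient descent without $\ell_{2,\infty}$ regularization," *IEEE Trans. Inf. Theory*, 2020.

[10] Y. Li, T. Ma and H. Zhang, "Algorithmic regularization in over-parameterized matrix sensing and neural networks with quadratic activations," *COLT*, 2018.

[11] M. Soltanolkotabi, D. Stöger and C. Xie, "Implicit balancing and regularization: Generalization and convergence guarantees for overparameterized asymmetric matrix sensing," arXiv:2303.14244, 2023.

[12] J. S. Wind, "Implicit regularization makes overparameterized asymmetric matrix sensing robust to perturbations," arXiv:2309.01796, 2023.

[13] D. Stöger and Y. Zhu, "Non-convex matrix sensing: Breaking the quadratic rank barrier in the sample complexity," *COLT*, 2025.

[14] Z. Li, Y. Luo and K. Lyu, "Towards resolving the implicit bias of gradient descent for matrix factorization: Greedy low-rank learning," *ICLR*, 2021.

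[15] H.-H. Chou, J. Maly and H. Rauhut, "Compressive sensing – Introduction and relations to deep learning," arXiv:2608.24211, 2026.

[16] D. Kim and H. W. Chung, "Rank-1 matrix completion with gradient descent and small random initialization," *NeurIPS*, 2023.

[17] J. Ma and S. Fattahi, "Convergence of gradient descent with small initialization for unregularized matrix completion," *COLT*, 2024.

[18] S. S. Du, W. Hu and J. D. Lee, "Algorithmic regularization in learning deep homogeneous models: Layers are automatically balanced," *NeurIPS*, 2018.

[19] W. A. Coppel, *Dichotomies in Stability Theory*, Springer, 1978.

[20] P. Jain and P. Netrapalli, "Fast exact matrix completion with finite samples," *COLT*, 2015.

[21] M. Bayati, M. Lelarge and A. Montanari, "Universality in polytope phase transitions and message passing algorithms," *Ann. Appl. Probab.*, 2015.

[22] J. A. Mingo and R. Speicher, "Sharp bounds for sums associated to graphs of matrices," *J. Funct. Anal.*, 2012.

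[23] S. Even and R. E. Tarjan, "Computing an st-numbering," *Theoret. Comput. Sci.*, 1976.
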